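\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}

\title{Birkhoff's generalized Riemann problem for difference and $q$-difference systems with logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1913 Birkhoff posed the analogues of Hilbert's twenty-first problem for linear difference and $q$-difference systems with polynomial coefficients, and solved them for local data without logarithms. We show that in general both problems have a negative answer. We determine all pairs (size, degree) for which the answer is always positive, for $q$-difference systems of any degree and for difference systems of degree at least two. Irreducible data are always realizable, and arbitrary data become realizable once a single linear scalar factor is allowed. The counterexamples are explicit reducible systems whose extension classes are nonzero at every singularity.
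\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification:} 39A06, 39A13, 34M50.}
\footnotetext{{\it Keywords:} Riemann--Hilbert problem, $q$-difference system, connection matrix, vector bundle.}

\section{Introduction}

Fix integers $n\geq1$ and $\mu\geq1$. We study linear systems
\begin{equation}\label{eq:sys}
Y(\sigma x)=A(x)Y(x),\qquad A\in GL_n(\C(x)),
\end{equation}
in the two settings of the following table, which also defines an integer $\nu$.
\[
\begin{array}{lcccc}
\hline
 & \sigma x & \text{fixed points} & \text{their complement } X & \nu\\ \hline
\text{$q$-case } (|q|>1) & qx & 0,\ \infty & \C^* & \mu\\
\text{additive case} & x+1 & \infty & \C & \mu-1\\ \hline
\end{array}
\]
A gauge transformation $G$ replaces $A(x)$ by $G(\sigma x)^{-1}A(x)G(x)$. Two systems are {\it equivalent} if they are related by a rational $G$. We call the system {\it regular at $\infty$} if $x^{-\mu}A$ is holomorphic and invertible there and, in the additive case, its value at $\infty$ is diagonalizable. In the $q$-case we call it {\it regular at $0$} if $A$ is holomorphic and invertible at $0$. A {\it standard form} is a system
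\begin{equation}\label{eq:std}
Y(\sigma x)=(A_0+A_1x+\cdots+A_\mu x^\mu)Y(x)
\end{equation}
that is regular at the fixed points. Standard forms play the part of Fuchsian systems in the theory of differential equations.

A system equivalent to (\ref{eq:std}) has two evident properties.
\begin{itemize}
\item[(a)] At each fixed point it becomes regular after a formal meromorphic gauge transformation.
\item[(b)] For each $a\in X$ and all large $N$, the product
$A(\sigma^Nx)A(\sigma^{N-1}x)\cdots A(\sigma^{-N}x)$
is holomorphic at $x=a$.
\end{itemize}
We say that (\ref{eq:sys}) is a {\it system of degree $\mu$} if it satisfies (a) and (b). The problem is whether every system of degree $\mu$ {\it has a standard form}, that is, whether it is equivalent to one.

This is the algebraic form of Birkhoff's generalized Riemann problem \cite{bir}. In the $q$-case, the monodromy data of (\ref{eq:std}) consist of two matrices $R,S\in GL_n(\C)$ and a connection matrix $M$, holomorphic on $\C^*$, such that
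\begin{equation}\label{eq:data}
M(qx)R=x^\mu S\,M(x),\qquad \det M\not\equiv0 .
\end{equation}
Every such triple comes from a system of degree $\mu$, unique up to equivalence (see the appendix). So the question is whether every triple (\ref{eq:data}) is the monodromy of a system (\ref{eq:std}). Birkhoff proved that it is when $R$ and $S$ are diagonalizable. The general answer is as follows.

\begin{thm}\label{thm:main}
Let $\nu\geq1$. In both cases, every system of size $n$ and degree $\mu$ has a standard form if and only if
\[
n\leq2\qquad\text{or}\qquad (n,\nu)=(3,1).
\]
For $n\geq3$ and $\mu\geq4$ there is even a triangular system of degree $\mu$ with no standard form.
\end{thm}

\noindent
(See Propositions~\ref{prop:small}, \ref{prop:counter} and \ref{prop:tri}.) For instance,
\begin{equation}\label{eq:ex}
Y(qx)=\begin{pmatrix}
2+2qx^2&-(1-x)^4&1+x^3\\
1&0&0\\
0&0&(1-x)^2
\end{pmatrix}Y(x)
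\end{equation}
is a system of degree $2$ that has no standard form, for any $q$ with $|q|>1$.

The next theorem shows that the failure is confined to rather special systems. The local modules $V_c$ and $Q_a$ in its statement are defined in Sect.~\ref{subsec:local}.

\begin{thm}\label{thm:pos}
A system of degree $\mu$ has a standard form in each of the following situations:
\begin{itemize}
\item[\rm(i)] it is irreducible;
\item[\rm(ii)] $V_c$ is semisimple for at least one fixed point $c$;
\item[\rm(iii)] $Q_a$ has length at most one for every $a\in X$.
\end{itemize}
Moreover, if $A$ is any system of degree $\mu$, then $(x-b)A(x)$ has a standard form of degree $\mu+1$ for all $b\in X$ outside finitely many $\sigma$-orbits.
\end{thm}

In the $q$-case, (ii) says that $R$ or $S$ is diagonalizable, and (iii) says that $\det M$ has only simple zeros.

\begin{remark}
Birkhoff \cite{bir} assumed diagonal exponents in the $q$-case, and a leading coefficient with distinct eigenvalues in the additive case. Modern accounts of the correspondence for polynomial systems, such as those of Borodin \cite{bor} and Ohyama--Ramis--Sauloy \cite{ors}, also work with generic local data. Van der Put--Singer \cite{ps} and Sauloy \cite{sau} treat logarithmic $q$-difference data, but their inverse theorems produce rational coefficients. As far as we know, the problem for polynomial systems with arbitrary local data has remained open.

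For differential equations, Plemelj \cite{ple} solved the problem when one local monodromy is diagonalizable. Bolibrukh \cite{bol} found a counterexample, and Bolibrukh and Kostov settled the irreducible case; see \cite{ab,kos} and, for Gabber's argument, \cite{ev}. We borrow two ideas from that theory: comparing degrees of invariant subbundles under a Jordan block condition, and separating the exponents widely at one point. Vector bundles were used for difference systems by Arinkin--Borodin \cite{arb}. What has to be added here is control of the singularities in $X$, which can be moved and split along their orbits. The outcome also differs from the differential one, where every triangular representation of dimension three is realizable \cite{ab}.

Theorem~\ref{thm:main} leaves out the additive case with $\mu=1$. There we prove Theorem~\ref{thm:pos} and the positive answer for $n\leq3$, but we do not decide the cases $n\geq4$.
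\end{remark}

In Sect.~\ref{sect:models} we describe all vector bundles carried by a system of degree $\mu$. Sect.~\ref{sect:pos} contains the positive results and Sect.~\ref{sect:neg} the counterexamples. The appendix gives the translation into connection matrices.

\section{Models of a system}\label{sect:models}

In this section we restate the problem in terms of vector bundles on $\PP^1$, and parameterize the relevant bundles by filtrations of finitely many modules of finite length.

\subsection{Models and standard forms}

Let $A$ be a system of degree $\mu$. We equip $\cM=\C(x)^n$ with the semilinear bijection $\Phi$ defined by
\[
(\Phi f)(\sigma x)=A(x)f(x).
\]
A {\it submodule} is a $\Phi$-stable $\C(x)$-subspace, and the system is {\it irreducible} if $0$ and $\cM$ are the only submodules. A vector bundle $E$ on $\PP^1$ with generic fibre $\cM$ is a family of lattices $E_a\subset\cM$ over the local rings $\cO_a$, with $E_a=\cO_a^n$ for almost all $a$. We do not distinguish a lattice from its completion. We call $E$ a {\it model} if
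\begin{itemize}
\item $\Phi E_a\subset E_{\sigma a}$ for all $a\in X$, and
\item at each fixed point $c$ the lattice $E_c$ is {\it regular}, meaning that the system written in a basis of $E_c$ is regular at $c$.
\end{itemize}
A model induces models of all submodules and quotients, by intersection and by image. Multiplying $E_\infty$ by a power of $x$ gives another model, a {\it twist} of $E$.

A standard form is the same thing as a model with a global frame. Hence {\it the system has a standard form if and only if it has a model isomorphic to $\cO(d)^n$ for some $d$}. We call such a model {\it balanced}.

Any model splits as $\bigoplus\cO(d_i)$. Put $D={\rm diag}(d_1,\ldots,d_n)$. In a corresponding frame over $\C$ the matrix $A$ is polynomial, and
\begin{equation}\label{eq:Ainf}
A^\infty(x)=x^{-\mu}(\sigma x)^{-D}A(x)\,x^{D}
\end{equation}
is holomorphic at $\infty$. Thus $\deg A_{ij}\leq\mu+d_i-d_j$. In the additive case, if $A^\infty(\infty)$ is scalar, then $\deg A_{ij}\leq\nu+d_i-d_j$ for $i\neq j$. A vanishing lower left block of $A$ gives a submodule, so we obtain the

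\begin{lemma}\label{lem:gap}
If the system is irreducible and $d_1\geq\cdots\geq d_n$, then $d_i-d_{i+1}\leq\mu$. If, in the additive case, $A^\infty(\infty)$ is also scalar, then $d_i-d_{i+1}\leq\nu$.
\end{lemma}

\subsection{Local modules}\label{subsec:local}

A {\it chain} in a module $Q$ of finite length is an increasing sequence $(N_j)_{j\in\Z}$ of submodules with $N_j=0$ for $j\ll0$ and $N_j=Q$ for $j\gg0$. It is {\it plain} if every $N_j$ is $0$ or $Q$. To {\it shift} a chain is to translate its index.

Consider first a point $a\in X$. The lattices
\[
L_a^-=\Phi^N\cO^n_{\sigma^{-N}a},\qquad L_a^+=\Phi^{-N}\cO^n_{\sigma^Na}
\]
do not depend on $N\gg0$, and condition (b) says that $L_a^-\subset L_a^+$. Put
\[
Q_a=L_a^+/L_a^-.
\]
The map $\Phi$ identifies $Q_a$ with $Q_{\sigma a}$, and $Q_a=0$ outside finitely many orbits. Every model satisfies $L_a^-\subset E_a\subset L_a^+$. Therefore the lattices of a model along the orbit of $a$ correspond exactly to the chains
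\[
N_j=\Phi^{-j}E_{\sigma^ja}/L_a^-\subset Q_a .
\]

Next let $c$ be a fixed point, with local coordinate $u=x$ or $u=1/x$. Let $\phi$ be the semilinear operator attached to $A$ if $c=0$, and to $x^{-\mu}A$ if $c=\infty$. We use the classical formal reduction of regular systems \cite{pra,ps,sau}. It identifies the completion of $\cM$ with $V_c((u))$, for an $n$-dimensional complex vector space $V_c$, in such a way that $\phi$ has the following matrix.
\begin{itemize}
\item In the $q$-case: a constant invertible $J$, whose distinct eigenvalues are incongruent modulo $q^\Z$.
\item In the additive case: $\bigoplus_\rho\rho\,(1+u)^{J_\rho}$, where the $\rho\in\C^*$ are distinct and the distinct eigenvalues of each constant matrix $J_\rho$ are incongruent modulo $\Z$. We put $J=\bigoplus J_\rho$.
\end{itemize}
We regard $V_c$ as a module over the algebra generated by $J$ and, in the additive case, the projections onto the summands indexed by $\rho$.

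\begin{lemma}\label{lem:lattice}
The regular lattices at $c$ are exactly the lattices $\prod_ju^jN_j$, where $(N_j)$ is a chain in $V_c$. The completion of a submodule of $\cM$ is $V'((u))$ for a submodule $V'\subset V_c$.
\end{lemma}

\begin{proof}
Suppose that an operator preserves each $u^jV_c$ and has disjoint spectra on these spaces. Then a lattice stable under it is the product of its intersections with them, as one sees in the finite-dimensional quotients $u^{-k}V_c[[u]]/u^kV_c[[u]]$. In the $q$-case $\phi$ is such an operator, since it acts on $u^jV_c$ by $q^{\pm j}J$. This proves the first assertion in that case.

In the additive case $\phi/\rho-1$ is topologically nilpotent on the summand indexed by $\rho$. So a $\phi$-stable lattice splits according to $\rho$, and we may assume that there is only one $\rho$. Then
\[
\phi/\rho=\exp(-\nabla),\qquad \nabla=\frac{d}{dx}-\frac Jx .
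\]
A lattice $L$ is regular if and only if $(\phi/\rho-1)L\subset uL$. By the Leibniz rule this condition passes from $L$ to each $u^kL$, and so does the condition $\nabla L\subset uL$. The exponential and logarithmic series show that the two are equivalent. So $L$ is regular if and only if it is stable under $x\nabla$, which acts on $u^jV_c$ by $-j-J$. The first assertion follows.

Finally, the completion of a submodule is closed and $\phi$-stable. The same argument shows that it is graded by submodules of $V_c$. These all coincide, because it is stable under $u^{\pm1}$.
\end{proof}

We call {\it blocks} the nonzero modules $Q_a$, one for each orbit, together with the primary components of the modules $V_c$. There are finitely many blocks. An exact sequence of systems induces an exact sequence for each block, and we have proved the

\begin{prop}\label{prop:models}
Models correspond bijectively to choices of a chain in every block. Induced models of submodules and quotients correspond to the induced chains. For two models one has
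\begin{equation}\label{eq:deg}
\deg E-\deg E'=\sum_{\rm blocks}\ \sum_{j\in\Z}\left(\len N_j-\len N'_j\right).
\end{equation}
\end{prop}

A model is {\it plain} if all its chains are. For a subquotient $W$ of $\cM$, let $m(W)\in\Z^{\rm blocks}$ be the vector of lengths of the corresponding subquotients of the blocks. Its entries over the blocks at a given fixed point add up to $\rk W$. Write $\deg_EW$ for the degree of the model of $W$ induced by $E$. By (\ref{eq:deg}), shifting the chains by $\kappa\in\Z^{\rm blocks}$ adds $\langle\kappa,m(W)\rangle$ to $\deg_EW$.

\subsection{The Fuchs relation}

The {\it exponents} of a regular lattice $L$ are the eigenvalues on $L/uL$ of $\phi$ in the $q$-case, and of $-x\nabla$ in the additive case. Take a model of rank $k$ and degree $e$. By (\ref{eq:Ainf}), $\det A$ is a polynomial of degree $k\mu$. Its zeros $a_1,\ldots,a_{k\mu}$ lie in $X$, and the multiplicity of $a$ is the length of $E_{\sigma a}/\Phi E_a$. Comparing $\det A(0)$ with $\det A^\infty(\infty)$ in the $q$-case, and expanding $\det A^\infty$ to first order in the additive case, we get respectively
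\begin{equation}\label{eq:fuchs}
\prod_i\lambda_i^{(0)}=q^e\prod_i\lambda_i^{(\infty)}\prod_j(-a_j),
\qquad
e+\sum_i\lambda_i^{(\infty)}+\sum_ja_j=0,
\end{equation}
where the $\lambda_i^{(c)}$ are the exponents at $c$.

\begin{lemma}\label{lem:linear}
If $E$ is plain, there is a real linear form $w$ such that $\deg_EW=w(m(W))$ for every subquotient $W$.
\end{lemma}

\begin{proof}
Each block contributes a single exponent or a single zero, and its multiplicity in $W$ is the corresponding entry of $m(W)$. Apply (\ref{eq:fuchs}) to $W$, and take logarithms of absolute values in the $q$-case and real parts in the additive case.
\end{proof}

\section{Existence of standard forms}\label{sect:pos}

In this section we prove Theorem~\ref{thm:pos} and the positive half of Theorem~\ref{thm:main}. Fix a composition series $0=\cM_0\subset\cdots\subset\cM_k=\cM$, with irreducible factors $W_i=\cM_i/\cM_{i-1}$.

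\subsection{A sufficient condition}

\begin{lemma}\label{lem:triv}
Let $E\cong\bigoplus\cO(d_i)$ with all $d_i\geq0$. Let $f_1,\ldots,f_n$ be a basis of its completed lattice at a point $c$ with local coordinate $u$. There are integers $r_i\geq0$ with $\sum r_i=\deg E$ such that replacing this lattice by the span of the $u^{r_i}f_i$ gives a trivial bundle.
\end{lemma}

\begin{proof}
Choose $b\neq c$. The condition $d_i\geq0$ means $H^1(E(-b))=0$. If $\deg E=0$, then $E$ is trivial. Otherwise $E(-b)$ has a section that does not vanish at $c$; let its $i$-th coordinate be nonzero there. Replacing $f_i$ by $uf_i$ lowers both $\dim H^0(E(-b))$ and the Euler characteristic by one. So $H^1(E(-b))$ remains zero, and we conclude by induction on $\deg E$.
\end{proof}

\begin{prop}\label{prop:indep}
If the vectors $m(W_1),\ldots,m(W_k)$ are linearly independent, then the system has a standard form.
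\end{prop}

\begin{proof}
The image of the map $\kappa\mapsto(\langle\kappa,m(W_i)\rangle)_i$ contains $C\Z^k$ for some integer $C\geq1$. Put $h=C+n\mu$ and $N=2nh$.

Choose a basis $v_1,\ldots,v_n$ of $V_\infty$ in which $J$ is upper triangular and each $v_i$ lies in a block. By Lemma~\ref{lem:lattice}, the lattice spanned by the $u^{p_i}v_i$ is regular whenever $p_1\leq\cdots\leq p_n$. It is enough that these inequalities hold within each block. Start from a model whose lattice at $\infty$ is of this kind, with $p_i=iN$. After shifting the chains of the blocks we obtain a model $E$ such that
\[
|\deg_EW_i|\leq C\qquad(1\leq i\leq k),
\]
while consecutive $p_i$ within a block still differ by at least $N$.

By Lemma~\ref{lem:gap}, the line summands of the model of each $W_i$ have degrees in $[-h,h]$. This property of a bundle $B$ amounts to $H^0(B(-h-1))=H^1(B(h-1))=0$, so it passes to extensions and holds for $E$. The twist $E(h)$ therefore has summands of nonnegative degree, and total degree at most $N$. Lemma~\ref{lem:triv} makes it trivial by increasing each $p_i$ by at most $N$. The inequalities within each block survive, so the result is a model.
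\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

In case (i) there is only one vector $m(W_1)$, and it is nonzero. In case (iii) each $W_i$ has $\mu\rk W_i\geq1$ zeros, and the blocks $Q_a$ to which they belong meet no other factor. Proposition~\ref{prop:indep} applies in both cases.

In case (ii) choose a basis $v_i$ of $V_c$ such that each $\C v_i$ is a submodule. The span of the $u^{p_i}v_i$ is then regular for all integers $p_i$. Take a model with such a lattice at $c$, lower all the $p_i$ equally until its summands have nonnegative degree, and apply Lemma~\ref{lem:triv}.

For the last assertion let $Q_b=0$. The system $(x-b)A$ has degree $\mu+1$ and the same submodules as $A$. Its local module on the orbit of $b$ is the fibre $L^+_{\sigma b}/(x-\sigma b)L^+_{\sigma b}$, in which every subspace is a submodule. Split this fibre as $U_1\oplus\cdots\oplus U_k$ so that $U_1\oplus\cdots\oplus U_i$ is the fibre of $\cM_i$, and use chains of the form $N_j=\bigoplus_{l_i\leq j}U_i$ with $l_i\in\Z$. Changing $l_i$ by one changes $\deg_EW_i$ by $\rk W_i$ and leaves the other degrees unchanged. So the degrees of the factors can again be brought into $[-C,C]$, now with $C=n$, without touching the lattice at $\infty$. The proof of Proposition~\ref{prop:indep} applies with $\mu+1$ in place of $\mu$. \qed

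\subsection{Systems of small size}

\begin{prop}\label{prop:small}
Every system of degree $\mu$ has a standard form if $n\leq2$, or if $n=3$ and $\nu\leq1$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:indep} we may assume that the vectors $m(W_i)$ are linearly dependent; in particular $k\geq2$. Since $H^1(\cO)=0$, it suffices to find a model in which all the factors are direct sums of copies of the same $\cO(d)$.

Let $k=2$. The two vectors are proportional, so by Lemma~\ref{lem:linear} both factors have the same slope $d$ in a plain model. One of them has rank one, so $d\in\Z$. This settles $n=2$. If $n=3$, the other factor is $\cO(d+j)\oplus\cO(d-j)$ with $j\geq0$. By proportionality it meets only one block at $\infty$, so in the additive case its matrix $A^\infty(\infty)$ is scalar. Lemma~\ref{lem:gap} gives $2j\leq\nu\leq1$, and $j=0$.

There remains the case of three factors of rank one, where $\mu\leq2$. Each $m(W_i)$ has a single entry $1$ at each fixed point, and its entries at the orbits add up to $\mu$.

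Suppose that the three vectors are distinct. They are dependent and lie in an affine hyperplane not containing $0$, so one lies strictly between the other two. This forces them to agree at the fixed points. It also forces $\mu=2$, with the zeros of the three factors lying in orbits $\{a,a\}$, $\{a,b\}$ and $\{b,b\}$ for two different orbits $a$ and $b$. But (\ref{eq:fuchs}), read modulo $q^\Z$ or $\Z$ for the first two of these factors, shows that $a$ and $b$ are the same orbit. This is a contradiction.

So two of the vectors are equal to some $m$; call the third $m'$. In every plain model the first two factors have the same degree. If $m=m'$ we are done. If $m-m'$ has an entry $\pm1$, shifting that block makes all three degrees equal. Otherwise $\mu=2$, and there is an orbit at which $m'$ has entry $2$ and $m$ has entry $0$. The chain of that block affects only the third factor. As the block has a submodule of length one, (\ref{eq:deg}) shows that the degree of this factor can be given any value.
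\end{proof}

\section{Systems without standard form}\label{sect:neg}

In this section we first show that, for certain reducible systems, a balanced model must be plain. We then construct such systems having no balanced plain model.

\subsection{The obstruction}

A module of finite length is {\it uniserial} if its submodules are totally ordered by inclusion.

\begin{prop}\label{prop:obst}
Suppose that every block is uniserial. Let $0\neq F\subset F'\subsetneq\cM$ be submodules, and put $G=\cM/F'$. Assume that
\[
\frac{m(F)}{\rk F}=\frac{m(G)}{\rk G}
\]
and that all entries of this vector are positive. Then every balanced model $E\cong\cO(d)^n$ is plain, and in it both $F$ and $G$ have slope $d$.
\end{prop}

\begin{proof}
Consider a block $Q$ of length $l$. Let $Q_F$ and $Q_G$ be its submodule and quotient attached to $F$ and $G$. Their lengths $l_F,l_G$ are positive, and $l_F+l_G\leq l$. A submodule $N\subset Q$ of length $r$ meets $Q_F$ in length $\min(r,l_F)$, and its image in $Q_G$ has length $\max(0,r-l+l_G)$. Put
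\[
\delta(N)=\frac{\min(r,l_F)}{l_F}-\frac{\max(0,r-l+l_G)}{l_G}.
\]
This vanishes for $r=0$ and $r=l$. It is positive for $0<r<l$: if $r<l_F$ the second term is $0$, and if $r\geq l_F$ the first term is $1$ while the second is less than $1$.

In a plain model $F$ and $G$ have the same slope, by Lemma~\ref{lem:linear}. Since $l_F/\rk F=l_G/\rk G$, formula (\ref{eq:deg}) gives, for an arbitrary model,
\begin{equation}\label{eq:slope}
\frac{\deg_EF}{\rk F}-\frac{\deg_EG}{\rk G}
=\sum_{\rm blocks}\frac{l_F}{\rk F}\sum_{j\in\Z}\delta(N_j)\ \geq0 ,
\end{equation}
with equality only if $E$ is plain. On the other hand, a subbundle of $\cO(d)^n$ has slope at most $d$ and a quotient has slope at least $d$. Both assertions follow.
\end{proof}

\subsection{Extensions that are nontrivial at every singularity}

Let $A$ be a polynomial matrix with $\det A\not\equiv0$, let $D$ be an integer diagonal matrix, and define $A^\infty$ by (\ref{eq:Ainf}). We call $(A,D)$ a {\it cyclic pair} if the following conditions hold.
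\begin{itemize}
\item In the $q$-case, $A^\infty$ is holomorphic at $\infty$, and each of $T_0=A(0)$ and $T_\infty=A^\infty(\infty)$ is invertible and has a single Jordan block.
\item In the additive case, $A^\infty=I+T_\infty/x+O(x^{-2})$, and $T_\infty$ has a single Jordan block.
\item The distinct zeros of $\det A$ lie in distinct orbits, and $A$ has corank one at each of them.
\end{itemize}
Then $A$ is a system of degree $\mu$, and $\bigoplus\cO(d_i)$ is a model of it. This model is plain and all the blocks are uniserial. Indeed, at a zero $a$ of $\det A$ we have $L^+_{\sigma a}=\cO^n_{\sigma a}$ and $L^-_{\sigma a}=\Phi\cO_a^n$, so the block is the cokernel of $A$ over $\cO_a$, which is cyclic. At a fixed point, $T_c$ is the action of $\phi$ or of $-x\nabla$ on $E_c/uE_c=\bigoplus_jN_j/N_{j-1}$. It has a single Jordan block only if the chain is plain and $J$ has a single Jordan block.

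\begin{lemma}\label{lem:ext}
Let $(B,D)$ be a cyclic pair of size $k$, and $(\beta,d)$ a cyclic pair of size one. Assume that their matrices $T_c$ have the same eigenvalue at each fixed point $c$, that $\det B$ and $\beta$ have the same set of zeros, and that $\nu+d_i-d\geq0$ for all $i$. Then there is a polynomial column $\gamma$ such that
\[
A=\begin{pmatrix}B&\gamma\\0&\beta\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}D&0\\0&d\end{pmatrix}
\]
form a cyclic pair.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the vector space of columns with $\deg\gamma_i\leq\nu+d_i-d$. For $\gamma\in\Gamma$ the matrix $A^\infty$ has the required expansion, and
\[
T_c(A)=\begin{pmatrix}T_c(B)&\gamma_c\\0&\lambda_c\end{pmatrix}.
\]
Here $\gamma_0=\gamma(0)$, while $\gamma_\infty$ consists of the coefficients of $x^{\nu+d_i-d}$ in the $\gamma_i$, up to nonzero factors. This matrix has a single Jordan block if and only if $\gamma_c$ has nonzero class in the line ${\rm coker}(T_c(B)-\lambda_c)$. Likewise, at a zero $a$, the matrix $A(a)$ has corank one if and only if $\gamma(a)$ has nonzero class in the line ${\rm coker}\,B(a)$. Each of the maps $\gamma\mapsto\gamma_c$ and $\gamma\mapsto\gamma(a)$ sends $\Gamma$ onto $\C^k$. So $\gamma$ only has to avoid finitely many hyperplanes of $\Gamma$.
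\end{proof}

\subsection{The counterexamples}

We need unbalanced cyclic pairs whose determinant has a single zero. The following four will do. In each of them the determinant and the matrices $T_c$ are read off directly. The matrices $T_c$ are Hessenberg with nonzero subdiagonal entries, so they have one Jordan block for each eigenvalue.

\medskip\noindent
{\it The $q$-case with $\nu\geq2$.} Take $D={\rm diag}(1,-1)$ and
\[
B=\begin{pmatrix}2+2q(-x)^\mu&-(1-x)^{\mu+2}\\(1-x)^{\mu-2}&0\end{pmatrix}.
\]
Then $\det B=(1-x)^{2\mu}$, and $B(1)\neq0$ because $|q|>1$. Further,
\[
T_0=\begin{pmatrix}2&-1\\1&0\end{pmatrix},\qquad
T_\infty=(-1)^\mu\begin{pmatrix}2&-q^{-1}\\q&0\end{pmatrix},
\]
whose only eigenvalues are $1$ and $(-1)^\mu$ respectively.

\medskip\noindent
{\it The $q$-case with $\nu=1$.} Take $D={\rm diag}(1,0,-1)$ and
\[
B=\begin{pmatrix}3-3qx&-3-3qx^2&(1-x)^3\\1&0&0\\0&1&0\end{pmatrix},
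\qquad
T_\infty=\begin{pmatrix}-3&-3&-q^{-1}\\1&0&0\\0&q&0\end{pmatrix}.
\]
Then $\det B=(1-x)^3$ and $B(1)$ has rank two. The characteristic polynomials of $T_0$ and $T_\infty$ are $(\lambda-1)^3$ and $(\lambda+1)^3$.

\medskip\noindent
{\it The additive case with $\nu\geq2$.} Here $\mu\geq3$. Take $D={\rm diag}(1,-1)$ and
\[
B=\begin{pmatrix}x^\mu-x^{\mu-2}+1&x^3-x^{\mu+1}\\x^{\mu-3}&x^\mu\end{pmatrix},
\qquad
T_\infty=\begin{pmatrix}-1&-1\\1&1\end{pmatrix}.
\]
Then $\det B=x^{2\mu}$, $B(0)\neq0$, and $T_\infty$ is nilpotent.

\medskip\noindent
{\it The additive case with $\nu=1$.} Here $\mu=2$. Take $D={\rm diag}(1,0,-1)$ and
\[
B=\begin{pmatrix}x^2-1&-x^2-x&-x^3\\1&x^2&0\\0&1&x^2\end{pmatrix},
\qquad
T_\infty=\begin{pmatrix}-1&-1&-1\\1&0&0\\0&1&1\end{pmatrix}.
\]
Then $\det B=x^6$, $B(0)$ has rank two, and $T_\infty$ is nilpotent.

\begin{prop}\label{prop:counter}
Let $\nu\geq2$ and $n\geq3$, or let $\nu=1$ and $n\geq4$. Then there is a system of size $n$ and degree $\mu$ with no standard form.
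\end{prop}

\begin{proof}
Take the pair $(B,D)$ above; its size is less than $n$. Let $\beta=(1-x)^\mu$ in the $q$-case and $\beta=x^\mu$ in the additive case. Lemma~\ref{lem:ext} applies to $(\beta,0)$, and can be repeated until we reach a cyclic pair of size $n$. Its model is
\[
E\cong\cO(1)\oplus\cO^{\,n-2}\oplus\cO(-1).
\]
There is one block at each fixed point and one block in $X$. Let $F=F'$ be the span of the first $n-1$ basis vectors, and $G=\cM/F$. Both $m(F)/\rk F$ and $m(G)$ have entry $1$ at the fixed points and $\mu$ at the orbit. By Proposition~\ref{prop:obst}, a balanced model would be plain.

Every plain model is obtained from $E$ by shifting chains. A shift at a fixed point tensors the bundle with a line bundle. A shift by one step at the orbit replaces $E$, up to a twist, by $\Phi E$ or $\Phi^{-1}E$. These bundles are isomorphic to pull-backs of $E$ by automorphisms of $\PP^1$, and hence to $E$. So every plain model is isomorphic to some $E(d)$, and none is balanced.
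\end{proof}

System (\ref{eq:ex}) is the $q$-case of this construction with $\mu=2$ and $n=3$. The column $\gamma={}^{\rm T}(1+x^3,0)$ avoids the three hyperplanes in the proof of Lemma~\ref{lem:ext}.

The triangular examples rest on a parity obstruction instead.

\begin{prop}\label{prop:tri}
For $n\geq3$ and $\mu\geq4$ there is a triangular system of size $n$ and degree $\mu$ with no standard form.
\end{prop}

\begin{proof}
Put $(a,b,\theta)=(\sqrt q,1,q)$ in the $q$-case and $(a,b,\theta)=(1/2,0,1)$ in the additive case. The points $a$ and $b$ lie in different orbits. Let
\[
\beta=(x-a)^{\mu-1}(x-b),\qquad \beta'=\theta\,(x-a)^{\mu-3}(x-b)^3 .
\]
The cyclic pairs $(\beta,0)$ and $(\beta',1)$ have the same zeros. They also have the same $T_c$: in the $q$-case $T_0=(-1)^\mu a^{\mu-1}$ and $T_\infty=1$, and in the additive case $T_\infty=-(\mu-1)/2$. Lemma~\ref{lem:ext} yields a triangular cyclic pair with diagonal
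\[
(\beta,0),\ (\beta',1),\ (\beta,0),\ \ldots,\ (\beta,0).
\]
Let $W_1,\ldots,W_n$ be its factors. Suppose that $E\cong\cO(d)^n$ is a model. Proposition~\ref{prop:obst}, applied to $F=W_1$ and $G=W_n$, shows that $E$ is plain and $\deg_EW_1=d$. By Lemma~\ref{lem:linear}, $\deg_EW_i=d$ for all $i\neq2$. Since $\deg E=nd$, also $\deg_EW_2=d$.

However, $\deg W_2-\deg W_1$ equals $1$ in the initial model, and all entries of $m(W_2)-m(W_1)$ are even. So this difference is odd in every plain model, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Connection matrices}

In this appendix we check, in the $q$-case, that systems of degree $\mu$ correspond to Birkhoff's data. The argument is the classical one \cite{bir,sau}. Say that $A$ {\it realizes} the triple $(R,S,M)$ if there are matrices $F_0$, meromorphic on $\C$, and $F_\infty$, meromorphic on $\PP^1\setminus\{0\}$, with determinants not identically zero, such that
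\begin{equation}\label{eq:real}
F_0(qx)R=A(x)F_0(x),\qquad F_\infty(qx)\,x^\mu S=A(x)F_\infty(x),\qquad M=F_\infty^{-1}F_0 .
\end{equation}
Allowing poles at $0$ and $\infty$ lets the exponents change by powers of $q$, as in \cite{bir}.

\begin{prop}
Every system of degree $\mu$ realizes a triple {\rm(\ref{eq:data})} with $M$ holomorphic on $\C^*$. Conversely, the systems realizing such a triple form exactly one equivalence class, and they have degree $\mu$.
\end{prop}

\begin{proof}
Assume (\ref{eq:real}), with $M$ only meromorphic. Then $M(qx)R=x^\mu SM(x)$, so the poles of $M$ form a union of orbits, and
\[
A(q^Nx)\cdots A(q^{-N}x)=F_\infty(q^{N+1}x)\,M(q^{N+1}x)\,R^{2N+1}F_0(q^{-N}x)^{-1}.
\]
At a given point of $\C^*$ the two outer factors are holomorphic and invertible for large $N$. Hence (b) holds if and only if $M$ is holomorphic.

A system satisfying (a) can be made regular at each fixed point by a rational gauge transformation, obtained by truncating the formal one. A regular system is reduced to $R$, or to $x^\mu S$, by a convergent meromorphic transformation \cite{sau}. The functional equations extend these transformations to matrices $F_0$ and $F_\infty$ as in (\ref{eq:real}). This proves the first assertion.

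Given a triple, choose a circle about $0$ on which $\det M\neq0$. Birkhoff's factorization theorem gives $M=F_\infty^{-1}F_0$ near it, with $F_0$ holomorphic and invertible inside and $F_\infty$ meromorphic outside, including at $\infty$. The same equation extends both meromorphically over $\C^*$. By (\ref{eq:data}),
\[
A(x)=F_0(qx)RF_0(x)^{-1}=F_\infty(qx)\,x^\mu SF_\infty(x)^{-1}
\]
is meromorphic on $\PP^1$, hence rational. It realizes the triple and satisfies (a) and (b).

Equivalent systems clearly realize the same triples. If $A$ and $A'$ realize the same triple, then $F_0F_0'^{-1}=F_\infty F_\infty'^{-1}$ is rational and transforms $A$ into $A'$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ab}
D.~V. Anosov and A.~A. Bolibruch, {\it The Riemann--Hilbert Problem}, Aspects of Mathematics E22, Vieweg, 1994.

\bibitem{arb}
D. Arinkin and A. Borodin, Moduli spaces of $d$-connections and difference Painlev\'e equations, Duke Math. J. {\bf 134} (2006), 515--556.

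\bibitem{bir}
G.~D. Birkhoff, The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations, Proc. Amer. Acad. Arts Sci. {\bf 49} (1913), 521--568.

\bibitem{bol}
A.~A. Bolibrukh, The Riemann--Hilbert problem, Russian Math. Surveys {\bf 45}:2 (1990), 1--58.

\bibitem{bor}
A. Borodin, Isomonodromy transformations of linear systems of difference equations, Ann. of Math. {\bf 160} (2004), 1141--1182.

\bibitem{ev}
H. Esnault and E. Viehweg, Semistable bundles on curves and irreducible representations of the fundamental group, Contemp. Math. {\bf 241} (1999), 129--138.

\bibitem{kos}
V.~P. Kostov, Fuchsian linear systems on ${\mathbb{CP}}^1$ and the Riemann--Hilbert problem, C. R. Acad. Sci. Paris S\'er. I {\bf 315} (1992), 143--148.

\bibitem{ors}
Y. Ohyama, J.-P. Ramis and J. Sauloy, The space of monodromy data for the Jimbo--Sakai family of $q$-difference equations, Ann. Fac. Sci. Toulouse Math. (6) {\bf 29} (2020), 1119--1250.

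\bibitem{ple}
J. Plemelj, Riemannsche Funktionenscharen mit gegebener Monodromiegruppe, Monatsh. Math. Phys. {\bf 19} (1908), 211--245.

\bibitem{pra}
C. Praagman, The formal classification of linear difference operators, Indag. Math. {\bf 45} (1983), 249--261.

\bibitem{ps}
M. van der Put and M.~F. Singer, {\it Galois Theory of Difference Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{sau}
J. Sauloy, Syst\`emes aux $q$-diff\'erences singuliers r\'eguliers: classification, matrice de connexion et monodromie, Ann. Inst. Fourier {\bf 50} (2000), 1021--1071.

\end{thebibliography}

\end{document}
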